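\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,esint,a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Remark}[Th]{Remark}
\newtheorem{Problem}[Th]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}

\title[Besov traces and the approximation property]{Traces of Besov Spaces and the Approximation Property: The Exact Range of Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\subjclass[2020]{46E35, 46B28, 46E36}
\keywords{Besov spaces, traces, approximation property, extension operators, metric measure spaces}
\begin{abstract}
Let $s>0$ and $p,q\in(1,\infty)$, and let $B^s_{p,q}(\Omega)$ be the space of restrictions of functions from $B^s_{p,q}(\R^n)$ to an open set $\Omega$. We prove that this space has the approximation property for every bounded open $\Omega\subset\R^n$ if and only if either $p=q$, or $k-1+n/p<s\le k+1/p$ for some positive integer $k$. In every other case we construct a set for which even the compact approximation property fails. The trace-space then has no basis and is not a retract of any space with a basis. We also obtain such examples on connected sets and in every Ahlfors regular metric measure space.
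\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\noindent
Most solutions of the \emph{trace problem} for Besov spaces have the same form. One approximates a function on the given set, scale by scale, by linear operators, and assembles the approximations into a linear extension. This is the case for linear subspaces \cite{Bes}, for Lipschitz domains \cite{Ry1}, and for Ahlfors--David regular sets \cite{JW,SS}. The trace-space is then a retract of a space with a wavelet basis. For many domains it has a wavelet basis of its own \cite{Tr}.

Much work has gone into removing the regularity of the set. Jonsson \cite{Jon} treated arbitrary closed sets for $n/p<s<1$. Rychkov \cite{Ry2} constructed linear extension operators from $d$-thick open sets, under restrictions on $s$. Chikalov \cite{Ch3} recently solved the trace problem for closed $d$-thick sets and $(n-d)/p<s<1$, again with a linear extension operator. For Sobolev spaces, linear extension from \emph{arbitrary} sets was obtained by Fefferman, Israel and Luli \cite{FIL} when $p>n$, and by Yang, Yuan and Zhao \cite{YYZ} for second-order spaces in the plane when $1<p<2$.

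A known obstruction occurs in the limiting case $q=1$. The trace of $B^{\theta/p}_{p,1}$ on a regular set of codimension $\theta$ is $L_p$, and no bounded linear extension operator exists if the measure on the set has a nonatomic part. This is due to Burenkov and Gol'dman \cite{BG} for hyperplanes, and to Chikalov \cite{Ch1,Ch2} for metric measure spaces. Even there, however, the trace-space is a classical space with a basis.

Here we ask whether a linear theory of Besov traces on arbitrary sets is possible at all. A linear extension operator, a basis, and a convergent linear approximation scheme of finite rank each imply Grothendieck's \emph{approximation property}. Spaces without this property were found by Enflo \cite{En}; see also \cite{Sz1,Sz2}. For spaces of differentiable functions, positive results were proved in \cite{ACPP,RW}. We show that Besov trace-spaces can fail the property, and in the reflexive range with $s>0$ we find exactly when this happens.

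\subsection{Main results}
A Banach space $Z$ has the \emph{approximation property} (AP) if its identity can be approximated, uniformly on compact sets, by bounded operators of finite rank. If the norms of these operators can be kept bounded, $Z$ has the \emph{bounded approximation property} (BAP). Allowing arbitrary compact operators gives the \emph{compact approximation property} (CAP). Thus
\[
\text{Schauder basis}\ \Longrightarrow\ \text{BAP}\ \Longrightarrow\ \text{AP}\ \Longrightarrow\ \text{CAP},
\]
and the last three properties pass to complemented subspaces.

For an open set $\Omega\subset\R^n$, put
\[
B^s_{p,q}(\Omega):=\{f|_\Omega: f\in B^s_{p,q}(\R^n)\},\qquad
\|\phi\|_{B^s_{p,q}(\Omega)}:=\inf_{f|_\Omega=\phi}\|f\|_{B^s_{p,q}(\R^n)}.
\]

\begin{Problem}
For which $n,s,p,q$ does $B^s_{p,q}(\Omega)$ have the approximation property for all bounded open sets $\Omega\subset\R^n$?
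\end{Problem}

Our \emph{main result} answers this question.

\begin{Th}\label{Th.main}
Let $n\ge1$, $s>0$ and $p,q\in(1,\infty)$. The following are equivalent:
\begin{enumerate}
\item $B^s_{p,q}(\Omega)$ has the BAP for every bounded open $\Omega\subset\R^n$;
\item $B^s_{p,q}(\Omega)$ has the CAP for every bounded open $\Omega\subset\R^n$;
\item either $p=q$, or there is an integer $k\ge1$ such that
\begin{equation}\label{eq.good}
k-1+\frac np<s\le k+\frac1p.
\end{equation}
\end{enumerate}
\end{Th}

If $p\le n-1$, the intervals \eqref{eq.good} are empty. For instance, for \emph{every} $s>0$ and every $q\in(1,\infty)\setminus\{2\}$, there is a bounded open set $\Omega\subset\R^3$ such that the separable reflexive space $B^s_{2,q}(\Omega)$ has no basis.

The negative part holds for more parameters, and it does not depend on how traces are defined. Call a closed subspace $Y$ of a Besov space a \emph{null space} of an open set $\Omega$ if $Y$ contains all functions vanishing near $\overline\Omega$, and all members of $Y$ vanish a.e.\ on $\Omega$. The quotients by null spaces include $B^s_{p,q}(\Omega)$. They also include the trace-spaces on $\overline\Omega$, whether traces are taken pointwise, quasi-everywhere or almost everywhere.

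\begin{Th}\label{Th.neg}
Let $p\in[1,\infty)$, $q\in[1,\infty]$ and $p\ne q$. Let $k\ge0$ be an integer. Assume that $s>0$ if $k=0$, and that $s>k+1/p$ if $k\ge1$.
\begin{enumerate}
\item Suppose that $s<k+n/p$, or that $s=k+n/p$ and $q>1$. Then there is a bounded union $\Omega_0\subset\R^n$ of disjoint open balls such that, for every null space $Y$ of $\Omega_0$, both $Y$ and $B^s_{p,q}(\R^n)/Y$ fail the CAP.
\item If $s<k+(n-1)/p$, there is a bounded connected open set $\Omega\subset\R^n$ such that $B^s_{p,q}(\Omega)$ fails the CAP.
\end{enumerate}
\end{Th}

When $s>n/p$, part (1) concerns ordinary restrictions of continuous functions to a compact set, as in Whitney's extension problem.

Next let $X=(X,d,\mu)$ be a complete metric measure space that is \emph{Ahlfors $Q$-regular}, that is, $\mu(B_r(x))\approx r^Q$ for $x\in X$ and $r\in(0,1]$. We use the mean oscillation norm of \cite{Ch1,Ch2}, which is recalled in Section~2.

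\begin{Th}\label{Th.metric}
Let $X$ be Ahlfors $Q$-regular, $s\in(0,1)$, $p\in[1,\infty)$, $q\in[1,\infty]$ and $p\ne q$. Suppose that $sp<Q$, or that $sp=Q$ and $q>1$. Then there is a relatively compact union $\Omega_0\subset X$ of disjoint open balls such that, for every null space $Y$ of $\Omega_0$, both $Y$ and $B^s_{p,q}(X)/Y$ fail the CAP.
\end{Th}

This applies in particular to the limiting spaces $B^{\theta/p}_{p,1}(X)$ of \cite{Ch2}, for $p>1$ and $0<\theta<\min\{p,Q\}$. The positive part of Theorem~\ref{Th.main} is contained in the next statement.

\begin{Th}\label{Th.pos}
Let $s>0$ and $p,q\in(1,\infty)$, and let $\Omega\subset\R^n$ be bounded and open. If condition (3) of Theorem~\ref{Th.main} holds, then the identity of $B^s_{p,q}(\Omega)$ is the strong limit of a sequence of finite-rank operators. If \eqref{eq.good} holds with $s<k+1/p$, there is also a linear extension operator $B^s_{p,q}(\Omega)\to B^s_{p,q}(\R^n)$ whose norm is bounded independently of $\Omega$.
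\end{Th}

The idea of the counterexample is as follows. Bump functions of the same size add up in $\ell_p$, while bump functions of different sizes add up in $\ell_q$. We build a tree whose edges are \emph{clouds} of small balls, each cloud having capacity about one, as in homogenization at the critical size \cite{CM}. By adjusting the number of balls, we can choose the scale of each cloud freely. This lets us run the argument of Szankowski \cite{Sz1} (see also \cite[Section~1.g]{LT2}) inside a trace-space. The use of a binary tree with nine independent partitions is taken from his work. What we add is a system of linear relations that is actually produced by restricting functions to a set, together with its geometric realization.

In the range \eqref{eq.good}, derivatives of order less than $k$ can be read off from the trace. Derivatives of order $k$ can be estimated wherever the set is not flat. This distinction is familiar in Sobolev extension \cite{Is,YYZ}. We measure flatness by Jones's $\beta$-numbers \cite{Jo} and control the accumulated error by a stopping-time argument in the style of \cite{DS}.

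\subsection{Plan of the paper}
\begin{itemize}
\item Section~2 collects the facts we need about Besov norms and the CAP.
\item Section~3 carries out the construction in an abstract Banach space.
\item Section~4 proves Theorems~\ref{Th.neg} and~\ref{Th.metric}.
\item Section~5 proves Theorem~\ref{Th.pos} and deduces Theorem~\ref{Th.main}.
\end{itemize}

\section{Preliminaries}
All spaces are real. The symbols $\lesssim$ and $\approx$ hide constants that depend only on the fixed parameters. The conjugate exponent of $p$ is $p'$. Balls are open, and $cB$ is the ball concentric with $B$ whose radius is $c$ times larger. By Young's inequality we mean the boundedness on $\ell_q$ of convolution with a summable sequence.

\subsection{Besov spaces}
On an Ahlfors regular space $X$, let $\overline\Delta_tf(x):=\fint_{B_t(x)}|f-f_{B_t(x)}|\,d\mu$, where $f_B$ is the mean of $f$ over $B$. For $s\in(0,1)$,
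\[
\|f\|_{B^s_{p,q}(X)}:=\|f\|_{L_p(X)}+\big\|t^{-s}\|\overline\Delta_tf\|_{L_p(X)}\big\|_{L_q((0,1),dt/t)}.
\]

On $\R^n$ we allow any $s>0$. Fix $\tau\in(0,1)$ and an integer $\kappa>s+n+2$, and put
\[
[g]_j:=\tau^{-js}\Big(\sum_{|\alpha|\le\kappa}\tau^{j|\alpha|p}\|D^\alpha g\|_{L_p}^p\Big)^{1/p},\qquad j\ge0.
\]
For $p\in[1,\infty)$ and $q\in[1,\infty]$ we have
\begin{equation}\label{eq.J}
\|f\|_{B^s_{p,q}(\R^n)}\approx\inf\Big\{\big\|([f_j]_j)_{j\ge0}\big\|_{\ell_q}: f=\sum_{j\ge0}f_j\text{ in }L_p\Big\}.
\end{equation}
This is the discrete $J$-method form of the classical identity $B^s_{p,q}=(L_p,W^\kappa_p)_{s/\kappa,q}$; see \cite[Chapter~5]{BS}. By a \emph{decomposition} of $f$ we mean a series as in \eqref{eq.J} for which the numbers $A_j:=[f_j]_j$ satisfy $\|A\|_{\ell_q}\lesssim\|f\|_{B^s_{p,q}(\R^n)}$.

Applying the Sobolev embedding on each cube $I$ of a grid of mesh $\tau^i$ gives
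\begin{equation}\label{eq.sob}
\Big(\sum_I\sup_I|D^\alpha g|^p\Big)^{1/p}\lesssim\tau^{i(s-n/p-|\alpha|)}[g]_i,\qquad|\alpha|\le s+2.
\end{equation}

\subsection{Enflo's criterion}
A tensor $z^*\otimes z\in Z^*\otimes Z$ acts on operators by $T\mapsto z^*(Tz)$. The \emph{projective norm} $\|\Theta\|_\wedge$ is the infimum of $\sum\|z_i^*\|\|z_i\|$ over all finite representations $\Theta=\sum z_i^*\otimes z_i$. Put $V_m:=\{0,1\}^m$. The following criterion goes back to \cite{En}.

\begin{Lm}\label{Lm.enflo}
Let $z_v\in Z$ and $z_v^*\in Z^*$, where $v\in V_m$ and $m\ge1$, be bounded families with $z_v^*(z_v)=1$. Put $\Theta_m:=2^{-m}\sum_{v\in V_m}z_v^*\otimes z_v$. Suppose that
\[
2^{-m}\sum_{v\in V_m}|z_v^*(z)|\to0\quad\text{for each }z\in Z,\qquad\text{and}\qquad\sum_m\|\Theta_{m+1}-\Theta_m\|_\wedge<\infty.
\]
Then $Z$ fails the CAP.
\end{Lm}
\begin{proof}
The limit $\Theta(T):=\lim\Theta_m(T)$ has the form $\sum_i y_i^*(Ty_i)$ with $\sum\|y_i^*\|\|y_i\|<\infty$. After rescaling, $y_i\to0$ and $\sum\|y_i^*\|=:C<\infty$. Clearly $\Theta(\operatorname{Id})=1$. If $T$ is compact, the set $\{Tz_v\}$ has a finite $\varepsilon$-net for each $\varepsilon>0$, so the first assumption gives $\Theta(T)=0$. Hence $\sup_i\|y_i-Ty_i\|\ge1/C$ for every compact $T$, while $\{y_i\}\cup\{0\}$ is a compact set.
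\end{proof}

\section{Trees in Banach spaces}
In this section $p\in[1,\infty)$, $q\in[1,\infty]$, $p\ne q$ and $\theta\in[0,1)$. We assume that $q>1$ if $\theta=0$.

Let $\cA=\{0,\dots,M-1\}$ with $M\ge3$, and let $\cA^*$ be the set of finite words in this alphabet. For a word $w$, we denote its length by $|w|$ and the word without its last letter by $w^-$. The relation $w'\preceq w$ means that $w'$ is a prefix of $w$. For scalars $c=(c_w)_{|w|\ge1}$, put
\[
\|c\|_*:=\Big\|\Big(M^{-\theta j/p}\Big(\sum_{|w|=j}|c_w|^p\Big)^{1/p}\Big)_{j\ge1}\Big\|_{\ell_q}.
\]

\begin{Def}
A $\theta$-tree in a Banach space $\cB$ is a family of vectors $\eta_w\in\cB$ and functionals $\nu_w\in\cB^*$, $w\in\cA^*$, with the following properties, where $\eta_w^*:=\nu_w-\nu_{w^-}$:
\begin{enumerate}
\item[(T1)] $\nu_w(\eta_{w'})=1$ if $w'\preceq w$, and $\nu_w(\eta_{w'})=0$ otherwise;
\item[(T2)] $\|\sum_{|w|\ge1} c_w\eta_w\|\lesssim\|c\|_*$ for finitely supported $c$;
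\item[(T3)] $\|(\eta_w^*(f))_w\|_*\lesssim\|f\|$ for $f\in\cB$.
\end{enumerate}
\end{Def}
Fix a $\theta$-tree. By (T1), the functionals $\eta_w^*$ are biorthogonal to the vectors $\eta_w$.

\subsection{Edges, labels and clouds}
An \emph{edge of generation} $m\ge1$ is a word in
\[
U_m:=\{0,1\}^{m-1}\times\{0,1,2\}.
\]
It is \emph{terminal} if its last letter is $2$. The \emph{type} and the \emph{label} of $u=u_1\dots u_m$ are
\[
t(u):=3m+u_m\ (\operatorname{mod}9),\qquad
\lambda(u):=\big(m,\ t(u),\ (u_i)_{i<m,\ i\equiv t(u)\,(\operatorname{mod}9)}\big).
\]

To each label $\lambda$ we attach a positive integer $h_\lambda$, an integer $j_\lambda$ and a set of integers $S_\lambda$, related by
\[
\begin{aligned}
&j_\lambda=\lceil h_\lambda/\theta\rceil,&&S_\lambda=\{j_\lambda\},&&\text{if }\theta>0,\\
&j_\lambda=\lceil M^{h_\lambda q'/p}\rceil,&&S_\lambda=\{j:j_\lambda/2<j\le j_\lambda\},&&\text{if }\theta=0.
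\end{aligned}
\]
In both cases $j_\lambda-h_\lambda\to\infty$ as $h_\lambda\to\infty$. Set $J_0=0$. Given $J_{m-1}$, choose $h_\lambda$ for the finitely many labels of generation $m$ so that
\[
h_\lambda\ge J_{m-1},\qquad j_\lambda>h_\lambda+2J_{m-1},
\]
and so that any two of the $j_\lambda$ differ by a factor of at least $2$. Then choose an integer $J_m$ such that $j_\lambda\le(1-\theta)J_m/2$ for all these labels. The sets $S_\lambda$ are disjoint subsets of $I_m:=\{j:J_{m-1}<j\le J_m\}$, and $J_m>2J_{m-1}$.

The \emph{cloud} of $u\in U_m$ is a set $W_u\subset\cA^{J_m}$, defined by declaring each position to be either free or fixed. Start with $W_\emptyset=\{\emptyset\}$. With $\lambda=\lambda(u)$, the rules are:
\begin{itemize}
\item the first $J_{m-1}$ positions are as in $W_{u^-}$;
\item position $J_{m-1}+1$ is fixed and carries the letter $u_m$;
\item the next positions are free, until the total number of free positions equals $h_\lambda$;
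\item the remaining positions up to $j_\lambda$ are fixed and carry the letter $0$;
\item the positions $j_\lambda+1,\dots,J_m$ are free.
\end{itemize}
Let $W_u^j$ be the set of prefixes of length $j$ of the words in $W_u$. It has $M^{F_u(j)}$ elements, where $F_u(j)$ is the number of free positions up to $j$. The letters in positions $J_0+1,\dots,J_{m-1}+1$ spell $u$. Therefore, for each $j\in I_m$, the sets $W_u^j$, $u\in U_m$, are disjoint.

Let $\bar\nu_u$ be the mean of $\nu_w$ over $w\in W_u$. For $u\in U_m$ with label $\lambda$, define
\begin{equation}\label{eq.psi}
\psi_u:=\frac1{\#S_\lambda}\sum_{j\in S_\lambda}\sum_{w\in W_u^j}\eta_w,\qquad
\psi_u^*:=\bar\nu_u-\bar\nu_{u^-}=\sum_{j\in I_m}M^{-F_u(j)}\sum_{w\in W_u^j}\eta_w^*.
\end{equation}
The last equality is a telescoping sum, since $w\mapsto w^-$ carries the uniform distribution on $W_u^j$ to that on $W_u^{j-1}$. It follows that $\psi_u^*(\psi_u)=1$, and $\psi_u^*(\psi_{u'})=0$ for $u'\ne u$.

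\begin{Lm}\label{Lm.clouds}
Let $G\subset U_m$ have $N$ elements, and let $\varepsilon_u=\pm1$. If all edges in $G$ have the same label, then
\[
\Big\|\sum_{u\in G}\varepsilon_u\psi_u\Big\|\lesssim N^{1/p},\qquad\Big\|\sum_{u\in G}\varepsilon_u\psi_u^*\Big\|\lesssim N^{1/p'}.
\]
If their labels are pairwise distinct, the same estimates hold with $q$ in place of $p$.
\end{Lm}
\begin{proof}
For $j\in S_\lambda$ and $\lambda=\lambda(u)$ we have $F_u(j)\le h_\lambda$. By the choice of $j_\lambda$,
\[
(\#S_\lambda)^{-1}M^{(F_u(j)-\theta j)/p}\lesssim(\#S_\lambda)^{-1/q}.
\]
Both estimates for the vectors $\psi_u$ now follow from (T2), because the sets $W_u^j$ are disjoint and so are the sets $S_\lambda$.

For the functionals, put
\[
\omega_\lambda(j):=M^{(\theta j-h_\lambda-(j-j_\lambda)_+)/p},\qquad\omega(j):=M^{(1-(1-\theta)j/2)/p}.
\]
We claim that
\begin{equation}\label{eq.profile}
M^{(\theta j-F_u(j))/p}\le\omega_{\lambda(u)}(j)+\omega(j),\qquad j\in I_m.
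\end{equation}
If $F_u(j)\ge h_\lambda$, then $F_u(j)=h_\lambda+(j-j_\lambda)_+$, and the left side equals $\omega_\lambda(j)$. Otherwise, the only fixed positions up to $j$ are $J_{m-1}+1$ and those of $W_{u^-}$. There are at most $1+(1-\theta)J_{m-1}/2$ of them, so the left side is at most $\omega(j)$.

Since $J_m$ grows at least geometrically, $\#U_m\sum_{j\in I_m}\omega(j)\lesssim1$. Moreover, for any $N$ distinct labels of generation $m$,
\begin{equation}\label{eq.omega}
\Big\|\sum_\lambda\omega_\lambda\Big\|_{\ell_{q'}}\lesssim N^{1/q'}.
\end{equation}
For $\theta>0$ this follows from Young's inequality, since $\omega_\lambda(j)\lesssim M^{-c|j-j_\lambda|}$ with $c=\min\{\theta,1-\theta\}/p$. For $\theta=0$ we have $q'<\infty$, and $\omega_\lambda$ is dominated by the convolution of $j_\lambda^{-1/q'}\mathbf 1_{[1,j_\lambda]}$ with a fixed geometric sequence. As the $j_\lambda$ are lacunary,
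\[
\sum_{j\ge1}\Big(\sum_{\lambda:\,j_\lambda\ge j}j_\lambda^{-1/q'}\Big)^{q'}\lesssim\sum_{j\ge1}\sum_{\lambda:\,j_\lambda\ge j}j_\lambda^{-1}=N,
\]
and \eqref{eq.omega} follows again.

Given $f\in\cB$ and $j\in I_m$, put
\[
a_u(j):=M^{-\theta j/p}\Big(\sum_{w\in W_u^j}|\eta_w^*(f)|^p\Big)^{1/p},\qquad a(j):=\Big(\sum_{u\in U_m}a_u(j)^p\Big)^{1/p}.
\]
By (T3), $\|a\|_{\ell_q(I_m)}\lesssim\|f\|$. H\"older's inequality, \eqref{eq.psi} and \eqref{eq.profile} give
\[
\sum_{u\in G}|\psi_u^*(f)|\le\sum_{j\in I_m}\sum_{u\in G}\big(\omega_{\lambda(u)}(j)+\omega(j)\big)a_u(j).
\]
If the labels coincide, use $\sum_{u\in G}a_u(j)\le N^{1/p'}a(j)$ and \eqref{eq.omega} for one label. If they are distinct, use $a_u(j)\le a(j)$ and \eqref{eq.omega} for $N$ labels. H\"older's inequality in $j$ then gives the two estimates.
\end{proof}

Changing a letter $u_i$ with $i<m$ and $i\not\equiv t(u)$ preserves the label of $u$. Hence the least size $N_m$ of a label class in $U_m$ tends to infinity. Applying Lemma~\ref{Lm.clouds} to each class, we obtain
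\begin{equation}\label{eq.null}
2^{-m}\sum_{u\in U_m}|\psi_u^*(f)|\lesssim N_m^{-1/p}\|f\|\to0,\qquad f\in\cB.
\end{equation}

\subsection{Failure of the compact approximation property}
Call two nonempty sets $\Sigma,\Sigma'\subset U_1\cup U_2\cup U_3$ \emph{separated} if no word of $\Sigma$ has both the same length and the same last letter as a word of $\Sigma'$. The next lemma is the only place where $p\neq q$ is used.

\begin{Lm}\label{Lm.tensor}
Let $\Sigma,\Sigma'$ be separated and let $m\ge1$. For $x\in V_{m-1}$, let
\[
g_x^*=\sum_{\sigma\in\Sigma}\pm\psi^*_{x\sigma},\qquad g_x=\sum_{\sigma\in\Sigma'}\pm\psi_{x\sigma}.
\]
Let $Y\subset\cB$ be a closed subspace. Then
\[
\Big\|2^{-m}\sum_{x\in V_{m-1}}g_x^*\otimes g_x\Big\|_\wedge\lesssim2^{-|1/p-1/q|\,m/9}.
\]
This holds in $(\cB/Y)^*\otimes(\cB/Y)$ if all $g_x^*$ annihilate $Y$, and in $Y^*\otimes Y$ if all $g_x$ belong to $Y$.
\end{Lm}
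\begin{proof}
The type of $x\sigma$ does not depend on $x$, and it determines the length and the last letter of $\sigma$. So $\Sigma$ and $\Sigma'$ give disjoint sets of types. Let $S$ be the set of types given by $\Sigma'$ if $p<q$, and by $\Sigma$ if $p>q$.

Put $b=\lfloor(m-1)/9\rfloor$. Let $\xi\in(\mathbb Z/2\mathbb Z)^b$ act on $V_{m-1}$ by adding $\xi_l$ to every letter $x_i$ with $9(l-1)<i\le9l$ and $(i\bmod9)\in S$. Every orbit $O$ has $N=2^b$ elements. As $x$ runs through $O$, the labels $\lambda(x\sigma)$ are pairwise distinct if the type of $x\sigma$ lies in $S$, and they coincide otherwise. Apply Lemma~\ref{Lm.clouds} for each $\sigma$ separately. For all signs $\varepsilon_x$, we get
\[
\Big\|\sum_{x\in O}\varepsilon_xg_x^*\Big\|\,\Big\|\sum_{x\in O}\varepsilon_xg_x\Big\|\lesssim
\begin{cases}N^{1/p'+1/q},&p<q,\\N^{1/q'+1/p},&p>q.\end{cases}
\]
In both cases the bound is $N^{1-|1/p-1/q|}$. The tensor $\sum_{x\in O}g_x^*\otimes g_x$ is the mean of $(\sum\varepsilon_xg_x^*)\otimes(\sum\varepsilon_xg_x)$ over all signs. It remains to sum over the $2^{m-1}/N$ orbits.
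\end{proof}

Let $\cL\subset\cA^*$ be the union of the clouds of all terminal edges. For $v\in V_m$ and $m\ge1$, put
\[
y_v:=\psi_v-\psi_{v0}-\psi_{v1}-\psi_{v2}.
\]

\begin{Th}\label{Th.abstract}
Let $Y\subset\cB$ be a closed subspace annihilated by all $\nu_w$, $w\in\cL$.
\begin{enumerate}
\item If $\operatorname{dist}(y_v,Y)\le2^{-|v|}$ for all $v$, then $\cB/Y$ fails the CAP.
\item If $y_v\in Y$ for all $v$, then $Y$ fails the CAP as well.
\end{enumerate}
\end{Th}
\begin{proof}
For $v\in V_m$, the functional
\[
z_v^*:=\bar\nu_{v2}-\bar\nu_{v^-2}=\psi_{v2}^*+\psi_v^*-\psi^*_{v^-2}
\]
annihilates $Y$. Fix $a,b\in\{0,1\}$ and put $b'=1-b$. For $x\in V_{m-1}$, write $v=xa$ and $c=xab$. Then
\begin{equation}\label{eq.flow}
z_v^*+z_c^*=\psi^*_{c2}+\psi_c^*+\psi_v^*-\psi^*_{x2}.
\end{equation}

(1) We apply Lemma~\ref{Lm.enflo} to the functionals $z_v^*$ and the classes of $\psi_v$ in $\cB/Y$. These families are bounded by Lemma~\ref{Lm.clouds}, and $z_v^*(\psi_v)=1$. The first assumption of Lemma~\ref{Lm.enflo} follows from \eqref{eq.null}. The difference $\Theta_{m+1}-\Theta_m$ is the mean, over $a$, $b$ and $x$, of
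\[
\begin{split}
z_c^*\otimes\psi_c-z_v^*\otimes\psi_v={}&z_c^*\otimes\psi_v-z_v^*\otimes\psi_c\\
&-(z_v^*+z_c^*)\otimes(\psi_{vb'}+\psi_{v2})-(z_v^*+z_c^*)\otimes y_v.
\end{split}
\]
The last term has norm $\lesssim2^{-m}$. Lemma~\ref{Lm.tensor} applies to the first three terms, with the separated pairs
\[
(\{ab2,ab,a2\},\{a\}),\qquad(\{a2,a,2\},\{ab\}),\qquad(\{ab2,ab,a,2\},\{ab',a2\}).
\]
Thus $\|\Theta_{m+1}-\Theta_m\|_\wedge$ decays geometrically.

(2) We apply Lemma~\ref{Lm.enflo} to $\psi_v^*|_Y$ and $y_v$. Again $\psi_v^*(y_v)=1$, and only the summability has to be checked. The functional \eqref{eq.flow} vanishes on $Y$. Hence, in $Y^*\otimes Y$,
\[
\psi_c^*\otimes y_c-\psi_v^*\otimes y_v=\psi_c^*\otimes(y_v+y_c)+(\psi^*_{c2}-\psi^*_{x2})\otimes y_v.
\]
The vector $\psi_c$ cancels in $y_v+y_c$. So Lemma~\ref{Lm.tensor} applies to both terms, with the separated pairs
\[
(\{ab\},\{a,ab',a2,ab0,ab1,ab2\}),\qquad(\{ab2,2\},\{a,a0,a1,a2\}).\qedhere
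\]
\end{proof}

\section{The main result: the negative part}
\subsection{The set $\Omega_0$}
Let $H$ be the space $X$ of Theorem~\ref{Th.metric}, or a linear subspace of $\R^n$. Let $D>0$ denote $Q$ or $\dim H$, respectively. Balls are taken in the ambient space $X$ or $\R^n$. For $x\in H$, $r\le1$ and $\tau\le1/7$, a volume comparison shows that $H\cap B_{r/2}(x)$ contains $\gtrsim\tau^{-D}$ points at mutual distances at least $7\tau r$.

Given $\delta\in(0,D)$, take $M$ large and put $\tau=M^{-1/\delta}$. Let $*$ be an extra letter. By induction on $|w|$, we find balls $B_w$ and $B_{w*}$, $w\in\cA^*$, centered on $H$ and of radii $\tau^{|w|}$ and $\tau^{|w|+1}$, such that
\begin{equation}\label{eq.balls}
\text{the balls }3B_{wa},\ a\in\cA\cup\{*\},\text{ are disjoint and lie in }B_w.
\end{equation}
Let $\chi_w$ be a cutoff function with $0\le\chi_w\le1$ that equals $1$ on $B_w$ and $0$ outside $2B_w$. Our trees will have $\eta_w=\varpi\chi_w$, where $\varpi$ is a fixed function. Define
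\[
\Omega_0:=\bigcup_{w\in\cL}B_w.
\]
No word of $\cL$ is a prefix of another, so these balls are disjoint. Their union is totally bounded.

\begin{Lm}\label{Lm.vanish}
Let $v\in V_m$. Then $y_v=0$ on $2B_w$ whenever $w\in W_{u'}$ and the edge $u'$ is terminal or belongs to $U_{m+1}$. In particular, $y_v$ vanishes near $\overline{\Omega_0}$.
\end{Lm}
\begin{proof}
Let $u\in\{v,v0,v1,v2\}$ and $j\in S_{\lambda(u)}$. If $u\preceq u'$, then exactly one word of $W_u^j$ is a prefix of $w$, and it is a proper prefix. Hence $\psi_u=\varpi$ on $2B_w$. Otherwise $u$ and $u'$ differ at some index $i$, because $u'$ cannot be a proper prefix of $u$. Then every word of $W_u^j$ differs from $w$ in position $J_{i-1}+1$, and $\psi_u=0$ on $2B_w$.

If $v\preceq u'$, then exactly one of $v0,v1,v2$ is a prefix of $u'$; otherwise none is. This proves the first claim. Finitely many of the balls $B_w$ in the statement cover $\Omega_0$, which gives the second.
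\end{proof}

Our functionals $\nu_w$ will depend only on the values of a function on $B_{w*}\subset B_w$. By Lemma~\ref{Lm.vanish}, every null space of $\Omega_0$ then satisfies all the assumptions of Theorem~\ref{Th.abstract}. To prove Theorems~\ref{Th.metric} and~\ref{Th.neg}(1), it is therefore enough to check (T1)--(T3).

\subsection{Metric measure spaces}
\begin{proof}[Proof of Theorem~\ref{Th.metric}]
Choose $\delta\in(Q-sp,Q)$ and put $\theta=(Q-sp)/\delta$, so that $M^{-\theta j/p}=\tau^{j(Q/p-s)}$. Take $\eta_w=\chi_w$ with Lipschitz constant at most $\tau^{-|w|}$, and let $\nu_w(f)=f_{B_{w*}}$. Property (T1) follows from \eqref{eq.balls}.

Let $f_j=\sum_{|w|=j}c_w\eta_w$ and $C_j=\tau^{j(Q/p-s)}(\sum_{|w|=j}|c_w|^p)^{1/p}$. For all $t\le1$ we have $\|\overline\Delta_tf_j\|_{L_p}\lesssim\|f_j\|_{L_p}\lesssim\tau^{js}C_j$. For $t\le\tau^j$ we also have $\overline\Delta_tf_j\le2t\tau^{-j}\sum_{|w|=j}|c_w|\mathbf 1_{3B_w}$. Thus, for $\tau^{i+1}<t\le\tau^i$,
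\[
t^{-s}\Big\|\overline\Delta_t\sum_jf_j\Big\|_{L_p}\lesssim\sum_j\min\{\tau^{(j-i)s},\tau^{(i-j)(1-s)}\}C_j,
\]
and Young's inequality gives (T2).

Now let $|w|=j\ge2$, $x\in B_w$ and $t\in[2\tau^{j-1},3\tau^{j-1}]$. The balls $B_{w*}$ and $B_{w^-*}$ lie in $B_t(x)$ and have measure comparable to it. Hence $|\eta_w^*(f)|\lesssim\overline\Delta_tf(x)$, and
\[
\tau^{jQ}\sum_{|w|=j}|\eta_w^*(f)|^p\lesssim\|\overline\Delta_tf\|_{L_p}^p.
\]
These intervals of $t$ are disjoint and have the same $dt/t$-measure. The terms with $j=1$ are controlled by $\|f\|_{L_p}$. This proves (T3).
\end{proof}

\subsection{Euclidean spaces}
\begin{proof}[Proof of Theorem~\ref{Th.neg}]
\emph{Step 1: part (1).} Let $H=\R^n$ if $k=0$, and $H=\{x_n=0\}$ if $k\ge1$. Put $\gamma=n/p-(s-k)$. The assumptions give $0\le\gamma p<D$, with $q>1$ if $\gamma=0$. Choose
\[
\gamma p<\delta<\min\{D,\gamma p+p\},\qquad\theta=\gamma p/\delta,
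\]
so that $M^{-\theta j/p}=\tau^{j\gamma}$. Let the $\chi_w$ be translates and dilates of one smooth function, and put
\[
\eta_w(x)=\frac{x_n^k}{k!}\chi_w(x),\qquad\nu_w(f)=\fint_{B_{w*}}\partial_n^kf\,dx.
\]
The functionals are bounded, since $s>k$. Property (T1) follows from \eqref{eq.balls}. For $k\ge1$ we have $|x_n|\le2\tau^{|w|}$ on $2B_w$. Hence, for every $k\ge0$,
\[
\Big[\sum_{|w|=j}c_w\eta_w\Big]_j\lesssim\tau^{j\gamma}\Big(\sum_{|w|=j}|c_w|^p\Big)^{1/p},
\]
and (T2) follows from \eqref{eq.J}.

Let $f=\sum f_i$ be a decomposition. It converges in $W^k_p$. For $i\ge j$, H\"older's inequality gives
\[
\tau^{j\gamma}\Big(\sum_{|w|=j}|\eta_w^*(f_i)|^p\Big)^{1/p}\lesssim\tau^{j(\gamma-n/p)}\|\partial_n^kf_i\|_{L_p}\le\tau^{(i-j)(s-k)}A_i.
\]
For $i<j$ we have $|\eta_w^*(f_i)|\le2\tau^{j-1}\sup_{B_{w'}}|\nabla\partial_n^kf_i|$, where $w'$ is the prefix of $w$ of length $i$. Each $w'$ arises from $M^{j-i}$ words $w$. By \eqref{eq.sob},
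\[
\tau^{j\gamma}\Big(\sum_{|w|=j}|\eta_w^*(f_i)|^p\Big)^{1/p}\lesssim\tau^{(j-i)(\gamma+1-\delta/p)}A_i.
\]
Both $s-k$ and $\gamma+1-\delta/p$ are positive, so Young's inequality gives (T3).

\emph{Step 2: part (2).} The assumptions now imply $D\ge2$. We connect the balls of $\Omega_0$ by thin tubes. Let $\mathcal S$ be the set of nonempty prefixes of words in $\cL$. For $w\in\mathcal S$, put
\[
G_w:=B_{w^-}\setminus\bigcup_{w'\in\cA^{|w|+1}}\overline{2B_{w'}}.
\]
The set $G_w\cap H$ is a $D$-dimensional ball from which finitely many disjoint closed balls, lying inside it, have been removed. It is therefore connected. Join the centers of $B_{w^-*}$ and $B_{w*}$ by a polygonal path $\Gamma_w\subset G_w\cap H$. For $v\in V_m$,
\begin{equation}\label{eq.window}
y_v=0\text{ on }G_w\quad\text{unless}\quad J_{m-1}<|w|\le J_{m+1}.
\end{equation}
Indeed, if $|w|\le J_{m-1}$, then $y_v$ involves only functions $\eta_{w'}$ with $|w'|>|w|$. If $|w|>J_{m+1}$, then $w^-$ has a prefix in a cloud of generation $m+1$, and Lemma~\ref{Lm.vanish} applies.

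Let $K_m$ be the union of the paths $\Gamma_w$ with $|w|\le J_{m+1}$. It consists of finitely many segments in $H$. Let $\zeta_{m,i}$ be a smooth function that equals $1$ on the $\tau^i$-neighborhood of $K_m$, vanishes outside its $3\tau^i$-neighborhood, and satisfies $|D^\alpha\zeta_{m,i}|\lesssim\tau^{-i|\alpha|}$. Each $y_v$ is $x_n^k$ times a smooth function. Hence, for $v\in V_m$,
\[
\|\zeta_{m,i}\,y_v\|_{B^s_{p,q}(\R^n)}\lesssim[\zeta_{m,i}\,y_v]_i\le C(m)\,\tau^{i(k-s+(n-1)/p)}.
\]
Choose $i=i_m$ so that the left side is at most $2^{-m}$ for all $v\in V_m$.

Let $T_w\subset G_w$ be the open $\varepsilon_w$-neighborhood of $\Gamma_w$, where $\varepsilon_w\le\tau^{i_m}$ for the at most two $m\ge1$ with $J_{m-1}<|w|\le J_{m+1}$. The set $\Omega:=\Omega_0\cup\bigcup_{w\in\mathcal S}T_w$ is bounded, open and connected. By Lemma~\ref{Lm.vanish} and \eqref{eq.window}, the function $(1-\zeta_{m,i_m})y_v$ vanishes on $\Omega$ for every $v\in V_m$. Thus Theorem~\ref{Th.abstract}(1) applies to $Y=\{f:f|_\Omega=0\}$.
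\end{proof}

\begin{Remark}
Under the assumptions of Theorem~\ref{Th.neg}(1), let $G=2B_\emptyset\setminus\overline{\Omega_0}$. All $y_v$ belong to $C_c^\infty(G)$. By Theorem~\ref{Th.abstract}(2), the closure of $C_c^\infty(G)$ in $B^s_{p,q}(\R^n)$ fails the CAP. For $p,q\in(1,\infty)$ its dual is $B^{-s}_{p',q'}(G)$. Since the AP passes from $Z^*$ to $Z$, this space of negative smoothness also fails the AP.
\end{Remark}

\section{The main result: the positive part}
In this section $p,q\in(1,\infty)$, $\tau=1/10$, and $\Omega\subset\R^n$ is bounded, open and nonempty. The notation of Sections~3 and~4 is no longer in force.

For each $j\ge0$, choose a maximal $\tau^j$-separated subset of $\Omega$. Its points $x_v$ are indexed by finitely many \emph{vertices} $v$ of level $|v|=j$. Put $r_v=\tau^{|v|}$ and $B(v)=B_{5r_v}(x_v)$. The balls of one level have bounded overlap. Fix smooth functions $\varphi_v\ge0$ supported in $B_{2r_v}(x_v)$, with $|D^\alpha\varphi_v|\lesssim r_v^{-|\alpha|}$ and $\sum_{|v|=j}\varphi_v=1$ on $\Omega$.

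\subsection{The case $p=q$}
\begin{proof}[Proof of Theorem~\ref{Th.pos} for $p=q$]
Let $\|g\|_{(j)}$ be the infimum of $(\sum_{i\ge j}[g_i]_i^p)^{1/p}$ over all representations $g=\sum_{i\ge j}g_i$. For each $j$ this is an equivalent norm on $B^s_{p,p}(\R^n)$. We use the same symbol for its quotient norm on $Z:=B^s_{p,p}(\Omega)$.

Let $\widetilde\varphi_v$ be a standard cutoff that equals $1$ on $B_{2r_v}(x_v)$ and is supported in $B(v)$. The Leibniz rule, bounded overlap and \eqref{eq.J} give, uniformly in $j$,
\begin{equation}\label{eq.glue}
\Big\|\sum_{|v|=j}\widetilde\varphi_vg_v\Big\|_{B^s_{p,p}(\R^n)}^p\lesssim\sum_{|v|=j}\|g_v\|_{(j)}^p.
\end{equation}

Let $\mathcal P$ be the space of polynomials of degree less than $\kappa$. By Auerbach's lemma, there is a projection $\pi_v$ of $(Z,\|\cdot\|_{(|v|)})$ onto $\{\varphi_vP|_\Omega:P\in\mathcal P\}$ of norm at most $\dim\mathcal P$. Define the finite-rank operators
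\[
K_j\phi:=\sum_{|v|=j}\pi_v(\varphi_v\phi).
\]
Then $\phi-K_j\phi$ is the sum of the functions $(\operatorname{Id}-\pi_v)(\varphi_v\phi)$. Each of them is unchanged when it is multiplied by $\widetilde\varphi_v$, or when a polynomial from $\mathcal P$ is subtracted from $\phi$. If $\phi=f|_\Omega$, then \eqref{eq.glue} yields
\[
\|\phi-K_j\phi\|_Z^p\lesssim\sum_{|v|=j}\inf_{P\in\mathcal P}\|\varphi_v(f-P)\|_{(j)}^p.
\]
Take a decomposition of $f$, put $F_j=\sum_{i\le j}f_i$, and write
\[
\varphi_v(f-P)=\varphi_v(F_j-P)+\sum_{i>j}\varphi_vf_i.
\]
By the Poincar\'e inequality, $[\varphi_v(F_j-P)]_j\lesssim\tau^{j(\kappa-s)}\|\nabla^\kappa F_j\|_{L_p(B(v))}$ for a suitable $P$. Consequently,
\[
\|\phi-K_j\phi\|_Z^p\lesssim\Big(\sum_{i\le j}\tau^{(j-i)(\kappa-s)}A_i\Big)^p+\sum_{i>j}A_i^p\to0.\qedhere
\]
\end{proof}

\subsection{A packing estimate}
We order the vertices as in Christ's construction of dyadic cubes \cite{Chr}. The \emph{parent} $v^-$ of a vertex $v$ of positive level is a vertex of the previous level whose point is nearest to $x_v$. We write $u\preceq v$ if $u$ is $v$ or an ancestor of $v$, and $u\prec v$ if in addition $u\ne v$. If $u\preceq v$, then $|x_u-x_v|\le\frac{10}9r_u$ and $B(v)\subset B(u)$. Also,
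\begin{equation}\label{eq.sep}
|x_v-x_{v'}|\ge r_v/3\qquad\text{if }|v'|\ge|v|\text{ and }v\not\preceq v'.
\end{equation}
This is clear for equal levels. Otherwise, let $v''\preceq v'$ have level $|v|+1$. Its parent is not $v$, so $|x_{v''}-x_v|\ge r_v/2$, while $|x_{v'}-x_{v''}|\le r_v/9$.

Let $\beta_vr_v$ be the least thickness of a slab containing $\overline\Omega\cap\overline{B(v)}$, and let $e_v$ be a unit normal to such a slab. Since $\Omega$ is open, $\beta_v>0$. For a constant $\Lambda$, put
\[
a_v:=\min\{1,\Lambda\beta_v\},\qquad\Phi(u,v):=\prod_{u\preceq v'\prec v}(1-a_{v'}).
\]

\begin{Lm}\label{Lm.pack}
There are $\Lambda$ and $C$, depending only on $n$, such that for every vertex $u$ and every $j\ge|u|$,
\[
S(u):=\sum_{v\succeq u,\ |v|=j}\Phi(u,v)\,(r_v/r_u)^{n-1}\le C.
\]
\end{Lm}
\begin{proof}
Fix $j$, and let $S^*=\max_{|u|\le j}S(u)<\infty$. We shall choose an integer $b\ge1$, then $\varepsilon>0$, and then $\Lambda$. Call $v$ \emph{thin} if $n\ge2$ and $\Omega\cap B(v)$ lies within distance $\tau^br_v$ of an affine subspace of dimension $n-2$. Fix $u$, and let $\cF$ be the set of $\preceq$-minimal vertices $v\succeq u$ that satisfy at least one of the following conditions:
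\[
\text{(a) }|v|>j-b;\qquad\text{(b) }v\text{ is thin};\qquad\text{(c) }\sum_{u\preceq v'\preceq v}\beta_{v'}>\varepsilon.
\]

\emph{Step 1.} We show that, if $\varepsilon$ is small in terms of $b$, then
\begin{equation}\label{eq.stop}
\sum_{v\in\cF}r_v^{n-1}\le C_1r_u^{n-1},\qquad C_1=C_1(n).
\end{equation}
We may assume that $u\notin\cF$. Call $w$ \emph{regular} if $u\preceq w\prec v$ for some $v\in\cF$. Regular vertices satisfy none of (a)--(c).

Let $w\ne u$ be regular, and let $\alpha$ be the angle between the lines $\R e_w$ and $\R e_{w^-}$. The set $\Omega\cap B(w)$ lies in both corresponding slabs. If $\alpha>0$, it therefore lies within distance $C(\beta_w+\beta_{w^-})r_w/\alpha$ of $x_w+\{e_w,e_{w^-}\}^\perp$. Since $w$ is not thin, $\alpha\le C\tau^{-b}(\beta_w+\beta_{w^-})$. Add these angles along the path from $u$. For small $\varepsilon\le1/120$ and a suitable choice of signs, we obtain $|e_w-e_u|\le1/4$ for every regular $w$.

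Let $v,v'\in\cF$ be distinct, with $r_v\ge r_{v'}$, and put $y=x_v-x_{v'}$. By \eqref{eq.sep}, $|y|\ge r_v/3$. Let $w$ be the last vertex such that $u\preceq w\prec v$ and $x_{v'}\in B(w)$; the vertex $u$ has these properties. Then $|y|\ge r_w/30$. This is clear if $w=v^-$. Otherwise it follows because $x_{v'}$ lies outside the ball of the next vertex on the path to $v$. Both points lie in the slab of $w$, so
\[
|\langle y,e_u\rangle|\le\varepsilon r_w+|y|/4\le|y|/2.
\]
For $n=1$ this is impossible, and hence $\#\cF\le1$. For $n\ge2$, the projections of $x_v$ and $x_{v'}$ onto $e_u^\perp$ are at distance at least $|y|/2\ge(r_v+r_{v'})/12$. The $(n-1)$-dimensional balls of radii $r_v/12$ about the projected points are thus disjoint. They lie in a ball of radius $2r_u$, which proves \eqref{eq.stop}.

\emph{Step 2.} We have
\[
S(u)=\sum_{v\in\cF}(r_v/r_u)^{n-1}\,\Phi(u,v)S(v).
\]
If $v$ satisfies (a), then $S(v)\le C(n,b)$. If it satisfies (b) but not (a), it has at most $C(n)\tau^{-b(n-2)}$ descendants of level $|v|+b\le j$, so $S(v)\le C(n)\tau^bS^*$. If it satisfies (c) but not (a), we use that $v$ has at most $C(n)$ children and that $1-a_{v'}\le e^{-\Lambda\beta_{v'}}$. This gives
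\[
\Phi(u,v)S(v)\le C(n)\,\Phi(u,v)(1-a_v)S^*\le C(n)e^{-\Lambda\varepsilon}S^*.
\]
Choose $b$ with $C_1C(n)\tau^b\le1/2$, then $\varepsilon$ as in Step~1, and then $\Lambda$ with $C_1C(n)e^{-\Lambda\varepsilon}\le1/2$. By \eqref{eq.stop}, $S^*\le C_1C(n,b)+S^*/2$.
\end{proof}

\subsection{The case $k-1+n/p<s\le k+1/p$}
\begin{proof}[Proof of Theorem~\ref{Th.pos} under \eqref{eq.good}]
Let $\phi=f|_\Omega$, take a decomposition $f=\sum f_i$, and put $F_j=\sum_{i\le j}f_i$. By \eqref{eq.sob}, the series converges in $C^{k-1}$. In particular, the numbers $D^\alpha f(x)$ with $x\in\overline\Omega$ and $|\alpha|<k$ are bounded linear functionals of $\phi$. Note also that $s<k+1$.

\emph{Step 1: reference polynomials.} For $|v|=j$, let $T_v$ be the Taylor polynomial of degree $k$ of $F_j$ at $x_v$, and let $g_v=\nabla^kT_v$. Put
\[
\rho_v:=r_v^{k+1}\sup_{B(v)}|\nabla^{k+1}F_j|+r_v^k\sup_{B(v)}|\nabla^kf_j|+\sum_{l=0}^{k-1}r_v^l\sup_{B(v)}|\nabla^l(f-F_j)|.
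\]
At level $0$, set $g_{v^-}=0$ and $\rho_{v^-}=0$. Taylor's formula gives
\begin{equation}\label{eq.taylor}
\sup_{B(v)}|D^\alpha(f-T_v)|\lesssim r_v^{-|\alpha|}\rho_v\quad(|\alpha|<k),\qquad|g_v-g_{v^-}|\lesssim r_v^{-k}(\rho_v+\rho_{v^-}).
\end{equation}
A cube of side $\tau^i$ meets $\lesssim\max\{1,\tau^{(i-j)n}\}$ balls $B(v)$ of level $j$. Hence, by \eqref{eq.sob},
\[
R_j:=\tau^{j(n/p-s)}\Big(\sum_{|v|=j}\rho_v^p\Big)^{1/p}\lesssim\sum_{i\le j}\tau^{(j-i)(k+1-s)}A_i+\sum_{i>j}\tau^{(i-j)(s-n/p-k+1)}A_i.
\]
Therefore $\|R\|_{\ell_q}\lesssim\|f\|_{B^s_{p,q}(\R^n)}$.

\emph{Step 2: polynomials determined by the trace.} Choose points $\xi_0,\dots,\xi_n\in\overline\Omega\cap\overline{B(v)}$ that span a simplex of maximal volume. All points of this compact set have barycentric coordinates in $[-1,1]$. So every affine function $h$ satisfies
\[
\beta_vr_v|\nabla h|\le2(n+1)\max_i|h(\xi_i)|.
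\]
Write each derivative of order $k$ in one fixed way as $\partial_lD^\alpha$. Define the corresponding component of $\widehat G_v$ as $\partial_l$ of the affine function that interpolates $D^\alpha f$ at $\xi_0,\dots,\xi_n$. Since $D^\alpha T_v$ is affine, \eqref{eq.taylor} yields
\begin{equation}\label{eq.measure}
a_v|\widehat G_v-g_v|\lesssim r_v^{-k}\rho_v.
\end{equation}

Put $G_v=0$ at level $0$, and
\[
G_v:=(1-a_{v^-})G_{v^-}+a_{v^-}\widehat G_{v^-}
\]
at the other levels. Let $P_v$ be the polynomial of degree at most $k$ that has the same $(k-1)$-jet as $f$ at $x_v$ and satisfies $\nabla^kP_v=G_v$. It depends linearly and boundedly on $\phi$. By \eqref{eq.taylor} and \eqref{eq.measure}, at positive levels,
\[
|G_v-g_v|\le(1-a_{v^-})|G_{v^-}-g_{v^-}|+Cr_v^{-k}(\rho_v+\rho_{v^-}).
\]
Iterating, we get $|G_v-g_v|\lesssim\sum_{u\preceq v}\Phi(u,v)r_u^{-k}(\rho_u+\rho_{u^-})$.

Let $\varepsilon_v:=\rho_v+r_v^k|G_v-g_v|$. Then $|P_v-T_v|+|f-P_v|\lesssim\varepsilon_v$ on $B(v)$. Minkowski's inequality over the level $i$ of $u$, the bound $\Phi^p\le\Phi$, and Lemma~\ref{Lm.pack} give
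\[
\Big(\sum_{|v|=j}|G_v-g_v|^p\Big)^{1/p}\lesssim\sum_{i\le j}\tau^{-ik}\,\tau^{-(j-i)(n-1)/p}\,\tau^{i(s-n/p)}R_i.
\]
Consequently,
\begin{equation}\label{eq.E}
E_j:=\tau^{j(n/p-s)}\Big(\sum_{|v|=j}\varepsilon_v^p\Big)^{1/p}\lesssim\sum_{i\le j}\tau^{(j-i)(k+1/p-s)}R_i.
\end{equation}

\emph{Step 3: extension for $s<k+1/p$.} Put
\[
S_j\phi:=\sum_{|v|=j}\varphi_vP_v,\qquad H_j:=\sum_{|v|=j}\ \sum_{|u|=j-1}\varphi_v\varphi_u(P_v-P_u)\quad(j\ge1).
\]
On $\Omega$ we have $H_j=S_j\phi-S_{j-1}\phi$. If $\varphi_v\varphi_u\not\equiv0$, then $B(v)\subset B(u)$, and $|P_v-P_u|\lesssim\varepsilon_v+\varepsilon_u$ on $B(v)$. Markov's inequality for polynomials gives
\[
[H_j]_j\lesssim E_j+E_{j-1},\qquad[S_0\phi]_0\lesssim E_0+A_0.
\]
Moreover, $|\phi-S_j\phi|\lesssim\tau^{j(s-n/p)}E_j$ on $\Omega$. If $s<k+1/p$, then $\|E\|_{\ell_q}\lesssim\|R\|_{\ell_q}$ by \eqref{eq.E}. By \eqref{eq.J},
\[
\operatorname{Ext}\phi:=S_0\phi+\sum_{j\ge1}H_j
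\]
is then a bounded linear extension operator. None of the constants depends on $\Omega$.

\emph{Step 4: approximation for $s\le k+1/p$.} The operators
\[
K_N\phi:=\frac1N\sum_{N<j\le2N}(S_j\phi)\big|_\Omega
\]
are bounded and have finite rank. Put $\widetilde S_j:=\sum_{|v|=j}\varphi_vT_v$. The telescoping argument of Step~3, with $T_v$ and $R_j$ in place of $P_v$ and $E_j$, shows that
\[
\big\|\phi-\widetilde S_j|_\Omega\big\|_{B^s_{p,q}(\Omega)}\lesssim\Big(\sum_{i\ge j}R_i^q\Big)^{1/q}\to0.
\]
Since $R\in\ell_q$ and $1<q<\infty$, estimate \eqref{eq.E} gives
\[
[S_j\phi-\widetilde S_j]_j\lesssim E_j\lesssim\sum_{i\le j}R_i=o(j^{1/q'}).
\]
By \eqref{eq.J}, the mean of $S_j\phi-\widetilde S_j$ over $N<j\le2N$ has Besov norm at most $N^{-1+1/q}\,o(N^{1/q'})=o(1)$. Hence $K_N\phi\to\phi$ in $B^s_{p,q}(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th.main}]
The implication (1)$\Rightarrow$(2) is trivial. Theorem~\ref{Th.pos} and the uniform boundedness principle give (3)$\Rightarrow$(1).

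Suppose that (3) fails, so that $p\ne q$. Let $k\ge0$ be the least integer with $s\le k+1+1/p$. If $k\ge1$, then $s>k+1/p$. Since \eqref{eq.good} fails for $k+1$, we have $s\le k+n/p$. Theorem~\ref{Th.neg}(1), applied with $Y=\{f:f|_{\Omega_0}=0\}$, shows that (2) fails.
\end{proof}

\begin{Remark}
Let $p,q\in(1,\infty)$ be distinct, and suppose that $s-1/p$ is not a positive integer. Since $B^s_{p,q}(\R^n)$ has a basis, Theorems~\ref{Th.main} and~\ref{Th.pos} show that every bounded open set admits a bounded linear extension operator exactly when \eqref{eq.good} holds for some $k$. For $s=k+1/p$ in the range \eqref{eq.good}, we have proved the BAP but make no claim about linear extension.
\end{Remark}

\end{document}
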